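\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}

\title{Linear Reservoirs are Delay Maps:\\ a Short Proof of the Reservoir Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear reservoir stores the past observations $z_k$ of a dynamical system in a vector that obeys $x_{k+1}=Ax_k+Cz_k$. The main theorem of Hart's thesis says that, for generic observations, the resulting generalised synchronisation embeds the dynamical system in the reservoir space.

We give a short proof. After an invertible linear change of the observation function and a change of basis, the synchronisation is exactly a delay map of finite length. We then prove, with one general position lemma and one determinant, that delay maps are generically embeddings. Takens' theorem is not assumed.

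The argument removes three of the original conditions on the reservoir and allows infinitely many periodic points. Like the original proof, it requires the synchronisation to be $C^2$. We show that this requirement cannot be dropped, and give a condition that ensures it.
\end{abstract}

\section{Background}

Let $M$ be a compact smooth manifold of dimension $q\ge1$, without boundary, and let $\phi\in\mathrm{Diff}^2(M)$. Observation functions $\omega$ belong to the Banach space $E=C^2(M,\R)$. A real $N\times N$ matrix $A$ and a vector $C\in\R^N$ define the reservoir map $F(x,z)=Ax+Cz$, and the observations along the orbit of $m\in M$ drive the states
\[
x_{k+1}=F(x_k,\omega\circ\phi^k(m)).
\]
We study the map
\begin{equation}\label{eq:series}
f_\omega=\sum_{k=0}^\infty A^kC\,\omega\circ\phi^{-k}:M\to\R^N .
\end{equation}
Whenever the series converges pointwise, it satisfies
\begin{equation}\label{eq:gs}
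f_\omega\circ\phi=Af_\omega+C\,\omega\circ\phi .
\end{equation}
Hence $x_{k+1}-f_\omega(\phi^k m)=A^{k+1}\big(x_0-f_\omega(\phi^{-1}m)\big)$. If $A^k\to0$, the reservoir therefore tracks the image of the orbit under $f_\omega$, and $f_\omega$ is called the \emph{generalised synchronisation} (GS). The reservoir holds a faithful copy of $(M,\phi)$ when the GS is an embedding. As $M$ is compact, an embedding is the same thing as an injective immersion.

\begin{defn}
(Generic) A property holds for \emph{generic} $\omega\in E$ if there are countably many open dense subsets of $E$ on whose intersection it holds. By Baire's theorem, that intersection is dense.
\end{defn}

\begin{defn}
(Regular reservoir) We call $F$ \emph{regular} if, for every $\omega\in E$, the series \eqref{eq:series} converges pointwise to a $C^2$ map.
\end{defn}

\citet{Takens} proved that the delay map
\[
\Phi_g=(g,\ g\circ\phi,\ \dots,\ g\circ\phi^{2q}):M\to\R^{2q+1}
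\]
is an embedding for generic pairs $(\phi,g)$, and \citet{Huke} gives a detailed proof for fixed $\phi$. \citet[Theorem 4.2.1]{Hart21}, reporting joint work with Grigoryeva and Ortega \citep{GHO23}, extends this to linear reservoirs under the following conditions.
\begin{itemize}
\item[(1)] The set of periodic points of $\phi$ is finite.
\item[(2)] At each periodic point $m$, of period $n$, the eigenvalues $\lambda_1,\dots,\lambda_q$ of $T_m\phi^n$ are distinct.
\item[(A)] $N>2q$ and $N>\ell$, where $\ell$ is the least common multiple of the periods.
\item[(B)] $\lambda_{\max}\,\rho(A^{n_{\min}})<1$. Here $\lambda_{\max}$ is the largest modulus of an eigenvalue in (2), $n_{\min}$ is the smallest period and $\rho$ is the spectral radius.
\item[(C)] At each periodic point, the $q$ vectors $(I-\lambda_jA^n)^{-1}(I-A)^{-1}(I-A)^nC$ are independent.
\item[(D)] $C,AC,\dots,A^{N-1}C$ is a basis of $\R^N$.
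\end{itemize}
The printed conclusion is that $F$ is regular and that $f_\omega$ is an embedding for generic $\omega$. Regularity does not in fact follow from these conditions (Example \ref{ex}), and has to be read as a hypothesis. This is how the original proof treats it: regularity is assumed explicitly, along with continuity of $\omega\mapsto f_\omega$, in \citet[Theorem 4.4.2]{Hart21} and \citet[Theorem 3.1]{GHO23}.

The original proof follows Huke's, but works on the infinite series. It perturbs $\omega$ in four successive stages. Since an orbit can revisit the support of a perturbation, the supports must be shrunk and the tails of the series estimated, once for immersion and again for injectivity.

Later work treats other settings. \citet{Hart25} uses Takens' theorem to obtain embeddings for a generic nonlinear reservoir map, where the reservoir itself may be perturbed. \citet[Theorem 4.21]{AOR} prove a continuous time result for a fixed linear reservoir, under a Kalman condition like (D). We have not examined their proof, and claim no priority for any device that it may share with ours.

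\section{Summary of results}

Let $P$ be the set of periodic points of $\phi$ with period at most $4q$. Period always means least period.

\begin{theorem}\label{main}
(Reservoir Embedding Theorem) Suppose that $\phi$ satisfies
\begin{itemize}
\item[$(1')$] $P$ is finite;
\item[$(2')$] for each $m\in P$, of period $n$, the eigenvalues of $T_m\phi^n$ are distinct.
\end{itemize}
Let $F(x,z)=Ax+Cz$ be regular, with $N>2q$, and suppose that \textup{(D)} holds. Then $f_\omega\in C^2(M,\R^N)$ is the GS of $F$, and the set of $\omega$ for which it is an embedding is open and dense in $C^2(M,\R)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Hart's theorem. Conditions (B), (C) and $N>\ell$ are gone, as is the continuity hypothesis. Condition (1) is weakened, a possibility raised in \citet[Remark 4.2.2]{Hart21}. Since regularity is part of the printed conclusion, Theorem \ref{main} also proves the printed statement in every case in which that statement is true.
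\end{remark}

The proof has three stages.
\begin{enumerate}
\item We show that $f_\omega$ is a delay map of another function $g$, and that $g\mapsto\omega$ is a bijection of $E$ (Section \ref{sec:delay}). The infinite series plays no further part.
\item We show that $\Phi_g$ is generically an immersion (Section \ref{sec:imm}).
\item We show that $\Phi_g$ is generically injective, using the same general position lemma (Section \ref{sec:emb}).
\end{enumerate}

Each stage draws on older ideas. The change of basis in stage 1 is the controllable canonical form of linear control theory \citep[see][]{Sontag}. \citet{Verzelli} use the Cayley--Hamilton theorem to describe the states of linear reservoirs, and \citet{BHM} show that generic finite filters preserve delay reconstruction. The observation that drives our proof is that the reservoir's own characteristic polynomial gives a finite filter which is \emph{invertible on $E$}, so that genericity passes through it. Stages 2 and 3 are a compact form of the classical rank and dimension counts of \citet{Takens}, \citet{SYC} and \citet{Huke}. The period bound $4q$, and Vandermonde rank tests at periodic points, also appear in \citet{Choi}.

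Besides Baire's theorem and linear algebra, the proof uses three textbook facts.
\begin{itemize}
\item[(F1)] The image of a $C^1$ map from a manifold of dimension less than $d$ into $\R^d$ has dense complement \citep[Chapter 3, Proposition 1.2]{Hirsch}. All our manifolds are second countable.
\item[(F2)] The embeddings form an open subset of $C^1(M,\R^N)$ \citep[Chapter 2, Theorem 1.4]{Hirsch}.
\item[(F3)] A bounded linear bijection of a Banach space is a homeomorphism.
\end{itemize}

\section{Results in detail}

\subsection{Existence of a $C^2$ GS}

This subsection explains the regularity hypothesis, and is not needed for the proof of Theorem \ref{main}. First, a reservoir that contracts fast enough is regular. The weighted norm below is adapted from \citet{GHO21}.

\begin{lemma}
Give $M$ a Riemannian metric. Suppose that $\|A^n\|K^2<1$ for some $n\ge1$, where $K=\max\{1,\|T\phi^{-n}\|_\infty\}$. Then $F$ is regular.
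\end{lemma}

\begin{proof}
Put $\psi=\phi^{-n}$. By the chain rule there is a constant $K'$ such that, for all $h\in E$,
\[
\|D(h\circ\psi)\|_\infty\le K\|Dh\|_\infty,\qquad
\|\nabla^2(h\circ\psi)\|_\infty\le K^2\|\nabla^2h\|_\infty+K'\|Dh\|_\infty .
\]
So $h\mapsto h\circ\psi$ has norm at most $K^2+\epsilon K'$ in the $C^2$ norm $\|h\|_\infty+\|Dh\|_\infty+\epsilon\|\nabla^2h\|_\infty$. Choose $\epsilon>0$ with $\theta=\|A^n\|(K^2+\epsilon K')<1$. The $k$th term of \eqref{eq:series} is then $O(\theta^{\lfloor k/n\rfloor})$ in $C^2$.
\end{proof}

Second, conditions (1), (2) and (A)--(D) do not imply regularity.

\begin{example}\label{ex}
On the circle $\R\cup\{\infty\}$ let $\phi(x)=x/2$. Its periodic points are the fixed points $0$ and $\infty$, with multipliers $1/2$ and $2$. Take $A=\mathrm{diag}(1/4,1/5,1/6)$ and $C=(1,1,1)^\top$. Then (1), (2) and (A)--(D) all hold. By \eqref{eq:gs}, the first component $h$ of $f_\omega$ satisfies $h(x)=h(2x)/4+\omega(x)$. If $h$ is $C^2$, differentiating twice at $0$ gives $\omega''(0)=0$. So $f_\omega$ fails to be $C^2$ for an open dense set of $\omega$.
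\end{example}

\subsection{The GS is a delay map}\label{sec:delay}

Write $\det(tI-A)=\sum_{k=0}^Na_kt^k$, and define a bounded linear operator $L:E\to E$ by
\[
Lg=\sum_{k=0}^Na_k\,g\circ\phi^{k-1}.
\]

\begin{lemma}\label{delay}
(Delay Lemma) Suppose that $F$ is regular and \textup{(D)} holds. Then $L$ is bijective, and there is an invertible matrix $Q$ such that
\[
Qf_{Lg}=(g,\ g\circ\phi,\ \dots,\ g\circ\phi^{N-1})^\top\qquad\text{for all }g\in E .
\]
\end{lemma}

\begin{proof}
By (D) there is a row vector $w$ with $wA^kC=0$ for $0\le k<N-1$ and $wA^{N-1}C=1$. Let $Q$ have rows $w,wA,\dots,wA^{N-1}$. It is invertible, because $Q\,[C,AC,\dots,A^{N-1}C]$ has ones on the antidiagonal and zeros above it.

By regularity, $S\omega=wf_\omega$ defines a linear map $S:E\to E$. Multiplying \eqref{eq:gs} by each row of $Q$ in turn gives, by induction on $k$,
\begin{equation}\label{eq:chain}
(S\omega)\circ\phi^k=wA^kf_\omega\quad(0\le k<N),\qquad
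(S\omega)\circ\phi^N=wA^Nf_\omega+\omega\circ\phi .
\end{equation}
Add these identities with weights $a_0,\dots,a_N$. Since $a_N=1$, and $\sum_ka_kA^k=0$ by the Cayley--Hamilton theorem, we obtain $(LS\omega)\circ\phi=\omega\circ\phi$. Thus $LS=I$.

By \eqref{eq:series}, $S$ commutes with composition by any power of $\phi$, and hence with $L$. So $SL=I$ as well. Now put $\omega=Lg$ in the first $N$ identities of \eqref{eq:chain}.
\end{proof}

\subsection{Immersive delay maps}\label{sec:imm}

From now on we assume $(1')$ and $(2')$. Using bump functions, we can prescribe the values and differentials of $g\in E$ at finitely many distinct points. The next lemma turns this pointwise freedom into a generic property.

\begin{lemma}\label{gp}
(General position) Let $X$ be a manifold of dimension less than $d$. Let $g\mapsto\Lambda_g$ be a linear map from $E$ to $C^1(X,\R^d)$ such that $\Lambda_g(x)$ is jointly continuous in $(g,x)$. Suppose that for each $x\in X$ the vectors $\Lambda_g(x)$, $g\in E$, span $\R^d$. Then $\Lambda_g$ has no zero for generic $g$.
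\end{lemma}

\begin{proof}
Fix $x_0\in X$ and choose $g_1,\dots,g_d$ so that the matrix $G(x)=[\Lambda_{g_1}(x),\dots,\Lambda_{g_d}(x)]$ is invertible at $x_0$. It is then invertible on an open set $U$ containing a compact neighbourhood $K$ of $x_0$. For $g\in E$, $t\in\R^d$ and $x\in U$,
\[
\Lambda_{g+\sum_i t_ig_i}(x)=0\quad\Longleftrightarrow\quad t=-G(x)^{-1}\Lambda_g(x).
\]
By (F1), the $C^1$ map $-G^{-1}\Lambda_g:U\to\R^d$ misses arbitrarily small vectors $t$. So the set of $g$ for which $\Lambda_g$ has no zero in $K$ is dense. It is open because $K$ is compact. Countably many such sets $K$ cover $X$.
\end{proof}

\begin{lemma}\label{imm}
For generic $g$, the map $\Phi_g$ is an immersion.
\end{lemma}

\begin{proof}
\textbf{Step 1. Points of $P$.} Let $m\in P$ have period $n$. Let $v_1,\dots,v_q$ be a complex eigenbasis of $T_m\phi^n$, and write the eigenvalues as $\mu_1^n,\dots,\mu_q^n$. The $\mu_j$ are distinct by $(2')$. The map $\Phi_g$ is an immersion at $m$ whenever
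\[
p(g)=\det\big[D(g\circ\phi^k)(m)\,v_j\big]_{0\le k<q,\ 1\le j\le q}
\]
is non-zero, which is an open condition.

The points $m,\phi m,\dots,\phi^{n-1}m$ are distinct, so there is a complex valued $h=h_1+ih_2$, with $h_1,h_2\in E$, such that
\[
D(h\circ\phi^k)(m)\,v_j=\mu_j^k\qquad(0\le k<n,\ 1\le j\le q).
\]
Replacing $k$ by $k+n$ multiplies both sides by $\mu_j^n$, so this holds for all $k\ge0$. Hence $p(h)$ is a non-zero Vandermonde determinant. For any $g\in E$, the polynomial $p(g+sh_1+th_2)$ in $s,t$ is therefore not identically zero, since putting $t=is$ gives the leading term $p(h)s^q$. So it is non-zero for some arbitrarily small real $s,t$, and $\{p\ne0\}$ is dense in $E$. As $P$ is finite, $\Phi_g$ is generically an immersion at every point of $P$.

\textbf{Step 2. The other points.} Let $X$ be the $2q$-dimensional manifold of non-zero tangent vectors based outside $P$, and put $\Lambda_g(v)=D\Phi_g\,v\in\R^{2q+1}$. This is $C^1$ in $v$ because $\Phi_g$ is $C^2$. If $v\in X$ is based at $m$, the entries of $\Lambda_g(v)$ are
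\[
Dg(\phi^km)\,T_m\phi^k\,v,\qquad 0\le k\le2q .
\]
The points $\phi^km$ are distinct and the vectors $T_m\phi^kv$ are non-zero, so these entries can be prescribed freely. By Lemma \ref{gp}, $\Lambda_g$ generically has no zero. That is, $\Phi_g$ is an immersion outside $P$.
\end{proof}

\subsection{Embedding GS}\label{sec:emb}

\begin{lemma}\label{inj}
For generic $g$, the map $\Phi_g$ is injective.
\end{lemma}

\begin{proof}
On the open subset
\[
X=\{(x,y)\in M\times M:\ x\notin P,\ \ y\ne\phi^jx\text{ for }0\le j\le2q\},
\]
which has dimension $2q$, put $\Lambda_g(x,y)=\Phi_g(x)-\Phi_g(y)\in\R^{2q+1}$. Let $(x,y)\in X$ and $0\le k\le2q$. The point $\phi^kx$ differs from $\phi^ix$ for $0\le i<k$, and from $\phi^iy$ for $0\le i\le k$. A bump function $g$ at $\phi^kx$ therefore gives
\[
\Lambda_g(x,y)=(0,\dots,0,1,*,\dots,*),
\]
with $k$ leading zeros. These $2q+1$ vectors span $\R^{2q+1}$. By Lemma \ref{gp}, $\Phi_g$ generically separates every pair in $X$. Also, $g$ itself separates the points of the finite set $P$ for an open dense set of $g$.

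It remains to see that distinct points $x,y$, not both in $P$, form a pair in $X$ in some order. If just one of them lies in $P$, say $y$, then $(x,y)\in X$ because $P$ is invariant. If neither lies in $P$ and both orders fail, then $y=\phi^jx$ and $x=\phi^iy$ with $1\le i,j\le2q$. But then $\phi^{i+j}x=x$, which puts $x$ in $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Convergence of \eqref{eq:series} for $\omega=1$ gives $A^kC\to0$. By (D) it follows that $A^k\to0$, so $f_\omega$ is the GS.

Let $\mathcal G$ be the set of $g\in E$ for which $(g,g\circ\phi,\dots,g\circ\phi^{N-1})$ is an embedding. It is open by (F2). Since $N>2q$, it contains every $g$ for which $\Phi_g$ is an injective immersion, so it is dense by Lemmas \ref{imm} and \ref{inj}. By Lemma \ref{delay}, the set of $\omega$ for which $f_\omega$ is an embedding is exactly $L(\mathcal G)$. This set is open and dense, because $L$ is a homeomorphism by (F3).
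\end{proof}

\section{Conclusions and future work}

Hart's theorem was presented as a generalisation of Takens' theorem. The Delay Lemma shows that the two concern the same family of maps: up to a fixed change of basis, the synchronisations of a regular reservoir satisfying (D) are exactly the delay maps of length $N$. The lemma assumes nothing about periodic points. Any other condition on $\phi$ under which these delay maps are generically embeddings therefore applies to such reservoirs too.

The proof of the Delay Lemma depends on linearity. It would be interesting to know which nonlinear reservoirs $\sigma(Ax+Cz+b)$ admit a similar change of observation function.

\end{document}
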